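\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\un}{\underline}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Fine compactified Jacobians are of N\'eron type: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

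\begin{abstract}
We give a short proof of the theorem of Busonero and Melo--Viviani identifying the smooth locus of Esteves's fine compactified Jacobian, for a regular smoothing of a nodal curve, with a N\'eron model. A quasistable twist of a line bundle is found in one step, by maximizing a quadratic function. The definition of a N\'eron model is then checked directly, without using the properness of the compactified Jacobian or any theorem on N\'eron models.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{nota}\emph{Motivation}

When a smooth curve degenerates to a nodal curve $X$, its Jacobian has two natural kinds of limit. The N\'eron model is canonical and smooth, but usually not proper. The fine compactified Jacobians of Esteves \cite{Est} are proper and modular, but depend on a polarization and on a smooth point of $X$. Melo and Viviani \cite[Thm.~3.1]{MV} proved that, if the total space of the family is regular, the former is the smooth locus of each of the latter. Another proof is in Busonero's thesis \cite{Bus}, and related results for coarse compactified Jacobians go back to Oda--Seshadri \cite{OS} and Caporaso \cite{Cap}.

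There are two main approaches to this theorem. The one of \cite{MV} starts from Raynaud's description of the N\'eron model \cite{Ray} and from a computation of the deformation rings of torsion-free sheaves. These reduce the problem to showing that each degree class contains exactly one quasistable multidegree. That multidegree is reached by two successive iterative procedures, whose analysis takes several pages.

The approach of Kass \cite{Kas} is the shortest we know of, and it covers more general families. It embeds the line bundle locus in Raynaud's maximal separated quotient of the Picard functor by Zariski's Main Theorem. It then concludes from the weak N\'eron criterion and the properness of the compactified Jacobian. The search for a quasistable twist is here contained in the properness, which Esteves proves by Langton's method; compare \cite[Thm.~4.3]{AP}. More recently, the theorem has been extended as part of the classification of smoothable fine compactified Jacobians \cite{PT}, \cite{Viv}.
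\end{nota}

\begin{nota}\emph{Results}

In Theorem \ref{main} we reprove the theorem of Melo and Viviani in full. For every regular smoothing $f:\X\to B$ of $X$, every section $\sigma$ and every polarization $\un q$, general or not, the $B$-smooth locus of the fine compactified Jacobian $J_f^\sigma(\un q)$ is the N\'eron model of $\Pic^{|\un q|}\X_K$.

The main point is Proposition \ref{twist}, which amounts to the following rule. Given a line bundle $L$ on $\X$ of relative degree $|\un q|$, consider the divisors $D=\sum n_vC_v$ supported on $X$ that do not involve the component meeting $\sigma$. Maximize
\[
L\cdot D-\sum_v n_v\,\un q_v+\frac{D^2}{2},
\]
and, in case of a tie, take $\sum n_v$ as large as possible. Then $L(D)$ is quasistable. Indeed, the stability inequality at a subcurve $Y$ says exactly that $D-Y$ does no better than $D$.

The rest of the proof is standard commutative algebra and a count of zeros of a section. From the theory of compactified Jacobians we take only the existence of the moduli scheme (Fact \ref{rep}), which the statement presupposes. We do not use its properness, its separatedness or its local structure. Nor do we use Raynaud's theorem or the existence of N\'eron models. The origins of the ideas that we do use are given in Remarks \ref{credit1} and \ref{credit2}.
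\end{nota}

\begin{nota}\emph{Outline of the paper}

Section 1 recalls the definitions. Section 2 constructs the quasistable twist and recovers, in passing, the graph-theoretic result of \cite{MV}. Section 3 proves the theorem.
\end{nota}

\section{Preliminaries and notations}

We fix a Henselian discrete valuation ring $R$, with fraction field $K$ and algebraically closed residue field $k$, and write $B=\Spec R$.

\begin{nota}\emph{Nodal curves and their smoothings}\label{curves}

Let $X$ be a connected projective nodal curve over $k$. Its dual graph $\Gamma_X$ has a vertex $v$ for each irreducible component $C_v$ and an edge for each node. A \emph{subcurve} $Y$ is a non-empty union of components. If $Y\neq X$, then $Y^c$ is the union of the other components and $\delta_Y:=|Y\cap Y^c|$. The \emph{multidegree} of a line bundle $L$ on $X$ is $(\deg L_{|C_v})_v$.

A \emph{regular smoothing} of $X$ is a flat projective morphism $f:\X\to B$ with $\X$ regular, $\X_k=X$ and $\X_K$ smooth. Since $h^0(\cO_X)=1$, the curve $\X_K$ is geometrically connected. A section $\sigma$ of $f$ meets $X$ at a smooth point, denoted by $P$. For a $B$-scheme $T$ we write $\X_T:=\X\times_BT$.
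\end{nota}

\begin{nota}\emph{N\'eron models}\label{neron}

A smooth, separated $B$-scheme $N$ of finite type is a \emph{N\'eron model} of $N_K$ if, for every smooth $B$-scheme $Z$, each $K$-morphism $Z_K\to N_K$ extends uniquely to a $B$-morphism $Z\to N$ (see \cite[Sec.~1.2]{BLR}). This \emph{mapping property} determines $N$ up to a unique isomorphism inducing the identity on $N_K$.
\end{nota}

\begin{nota}\emph{Fine compactified Jacobians}

A \emph{polarization} on $X$ is a tuple $\un q=(\un q_v)_v$ of rational numbers whose sum $|\un q|$ is an integer. We put $\un q_Y:=\sum_{C_v\subseteq Y}\un q_v$. For a torsion-free, rank $1$ sheaf $\I$ on $X$, let $\I_Y$ be $\I_{|Y}$ modulo torsion and let $\deg_Y\I:=\chi(\I_Y)-\chi(\cO_Y)$.

\begin{defi}\label{qs-sheaf}
The sheaf $\I$ is \emph{quasistable} (with respect to $\un q$ and $P$) if it has degree $|\un q|$ and
\[
\deg_Y\I\geq \un q_Y-\frac{\delta_Y}{2}
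\]
for all subcurves $Y\neq X$, with strict inequality if $P\in Y$.
\end{defi}

The same definition applies over extensions of $k$. On $\X_K$, and over extensions of $K$, a quasistable sheaf is just a line bundle of degree $|\un q|$.

\begin{fact}[Esteves \cite{Est}]\label{rep}
There is a $B$-scheme of finite type $J_f^\sigma(\un q)$ whose $T$-points, for $T$ a locally Noetherian $B$-scheme, are the $T$-flat coherent sheaves on $\X_T$ with quasistable fibers, up to isomorphism and tensoring with line bundles from $T$.
\end{fact}

This is the existence part of \cite[Thms.~A and B]{Est}, in the notation of \cite[Sec.~1]{MV}. No sheafification is needed, because quasistable sheaves are simple and can be rigidified along $\sigma$. By definition, the generic fiber of $J_f^\sigma(\un q)$ is $\Pic^{|\un q|}\X_K$.
\end{nota}

\section{Graph-theoretic results}

\begin{nota}\emph{$0$-cochains}

Let $\Gamma$ be a finite connected graph with vertex set $V$; loops and multiple edges are allowed. For $W\subseteq V$, let $\un\chi(W)\in\Z^V$ be its characteristic function and $\val(W)$ the number of edges between $W$ and $W^c:=V\setminus W$. For $\un a,\un b\in\R^V$, put
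\[
\un a_W:=\sum_{v\in W}\un a_v,\qquad |\un a|:=\un a_V,\qquad \langle\un a,\un b\rangle:=\sum_{v\in V}\un a_v\un b_v.
\]
The \emph{Laplacian} is given by $\Delta(\un n)_v:=\sum(\un n_w-\un n_v)$, the sum being over the edges $vw$ at $v$. Equivalently,
\begin{equation}\label{green}
\langle\Delta(\un n),\un m\rangle=-\sum_{\text{edges }vw}(\un n_v-\un n_w)(\un m_v-\un m_w).
\end{equation}
Thus $\Delta$ is symmetric, $|\Delta(\un n)|=0$ and $\langle\Delta(\un\chi(W)),\un\chi(W)\rangle=-\val(W)$.
\end{nota}

\begin{nota}\emph{Quasistable $0$-cochains}

Fix $v_0\in V$ and $\un q\in\Q^V$ with $|\un q|\in\Z$.

\begin{defi}\label{qs-graph}
An element $\un d\in\Z^V$ is \emph{quasistable} if $|\un d|=|\un q|$ and $\un d_W\geq\un q_W-\val(W)/2$ for all $\emptyset\neq W\subsetneq V$, with strict inequality if $v_0\in W$.
\end{defi}

If $\un d$ and $\un e$ are quasistable and $\emptyset\neq W\subsetneq V$, then
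\begin{equation}\label{gap}
\un e_W-\un d_W=(\un q_{W^c}-\un e_{W^c})+(\un q_W-\un d_W)<\val(W),
\end{equation}
the inequality being strict because $v_0$ lies in $W$ or in $W^c$.

\begin{prop}\label{twist}
For every $\un d\in\Z^V$ with $|\un d|=|\un q|$, there is $\un n\in\Z^V$ such that $\un d+\Delta(\un n)$ is quasistable.
\end{prop}

\begin{proof}
The function
\[
F(\un n):=\langle\un d-\un q,\un n\rangle+\tfrac12\langle\Delta(\un n),\un n\rangle
\]
on $\Z^V$ does not change when a constant is added to $\un n$. Since $\Gamma$ is connected, \eqref{green} shows that its quadratic part is negative definite on the hyperplane $\un n_{v_0}=0$ of $\R^V$. So $F$ has a maximum on $\Z^V$, and the set of maximizers with $\un n_{v_0}=0$ is finite and non-empty. Choose $\un n$ in this set with $|\un n|$ largest, and put $\un e:=\un d+\Delta(\un n)$.

Then $|\un e|=|\un q|$, and expanding $F$ gives, for every $W\subseteq V$,
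\[
\un e_W-\un q_W+\frac{\val(W)}{2}=F(\un n)-F(\un n-\un\chi(W))\geq 0.
\]
If $v_0\in W\neq V$, then $\un n+\un\chi(W^c)$ vanishes at $v_0$ and has a larger sum than $\un n$, so it is not a maximizer. As $F(\un n-\un\chi(W))=F(\un n+\un\chi(W^c))$, the inequality is strict.
\end{proof}

This is all the combinatorics needed for Theorem \ref{main}. We also record how it yields \cite[Prop.~2.8]{MV}, on which the counts of components and strata in that paper are based.

\begin{cor}\label{unique}
Each coset of $\Delta(\Z^V)$ in $\{\un d\in\Z^V:|\un d|=|\un q|\}$ has exactly one quasistable element.
\end{cor}

\begin{proof}
Only uniqueness remains. If $\un n\in\Z^V$ is not constant and $W$ is the set where it is minimal, then $\Delta(\un n)_W\geq\val(W)$. By \eqref{gap}, $\Delta(\un n)$ is not a difference of two quasistable elements.
\end{proof}

\begin{remark}\label{credit1}
\noindent
\begin{enumerate}[(i)]
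\item The statement in \cite{MV} involves a set $S$ of edges with $\Gamma\setminus S$ connected. It is Corollary \ref{unique} for the graph $\Gamma\setminus S$, with $\un q_v$ lowered by $1/2$ for each end at $v$ of an edge of $S$.
\item Maximizing $F$ means finding a point of $\un d+\Delta(\Z^V)$ nearest to $\un q$ in the energy norm. The link between semistability and Voronoi cells goes back to \cite{OS}, and the Voronoi cell of the lattice $\Delta(\Z^V)$ is studied in \cite{BHN} and \cite{AE}. Baker and Shokrieh \cite{BS} minimize energy to select a different representative of a class, the reduced divisor. Our rule for ties reflects the known interpretation of quasistability as a small perturbation of $\un q$ (see e.g. \cite[Sec.~3]{CPS}).
\end{enumerate}
\end{remark}
\end{nota}

\section{Fine compactified Jacobians and N\'eron models}

Keep the notation of Section 1. Take $\Gamma=\Gamma_X$, and let $v_0$ be the vertex with $P\in C_{v_0}$. A line bundle on $X$ is then quasistable exactly when its multidegree is. On the regular surface $\X$ we have $C_v\cdot X=0$, while for $v\neq w$ the number $C_v\cdot C_w$ counts the edges from $v$ to $w$. Hence
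\begin{equation}\label{twister}
\cO_\X\Big(\sum_v\un n_vC_v\Big)_{|X}\ \text{ has multidegree }\ \Delta(\un n).
\end{equation}

\begin{thm}\label{main}
Let $f:\X\to B$ be a regular smoothing of a connected nodal curve $X$, let $\sigma$ be a section of $f$ and let $\un q$ be any polarization on $X$. Then the $B$-smooth locus of $J_f^\sigma(\un q)$ is the N\'eron model of $\Pic^{|\un q|}\X_K$.
\end{thm}

\begin{proof}
Write $J:=J_f^\sigma(\un q)$ and let $N\subseteq J$ be the open subscheme parametrizing line bundles. It is of finite type over $B$, and $N_K=\Pic^{|\un q|}\X_K$. We will use twice that, if $Z$ is smooth over $B$, then $\X_Z$ is smooth over $\X$ and therefore regular.

\medskip
\noindent\underline{STEP I: $N$ is the smooth locus of $J$.}

The obstructions to deforming a line bundle lie in an $H^2$, which vanishes on a curve, and quasistability is a condition on fibers. So $N$ is smooth over $B$.

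Conversely, suppose that $J$ is $B$-smooth at $z$. Let $\I$ be a universal sheaf on $\X_J$ and $x$ a point of the fiber $\X_z$. Both $\I$ and $\X_J$ are flat over $J$, and $\I_{|\X_z}$ is torsion-free of rank $1$ on a curve. The formulas for depth and dimension in flat families \cite[Thms.~23.3 and 15.1]{Mat} give
\[
\depth\I_x=\depth\cO_{J,z}+\depth(\I_{|\X_z})_x=\dim\cO_{J,z}+\dim\cO_{\X_z,x}=\dim\cO_{\X_J,x}.
\]
The ring $\cO_{\X_J,x}$ is regular, so $\I_x$ is free by the Auslander--Buchsbaum formula. Hence $z\in N$.

\medskip
\noindent\underline{STEP II: $N$ is separated.}

We apply the valuative criterion. Let $A$ be a discrete valuation ring over $R$, with uniformizer $\pi$. Let $L$ and $M$ be line bundles on $\X_A$ with quasistable fibers, isomorphic over the fraction field of $A$. We must show that $L\cong M$.

The $A$-module $H:=\Hom(L,M)$ is finitely generated and non-zero, so there is $s\in H\setminus\pi H$. Since $\X_A$ is flat over $A$, the restriction $\bar s$ of $s$ to the geometric closed fiber $C$ is non-zero. Let $Y\neq\emptyset$ be the union of the components of the reduced curve $C$ on which $\bar s$ is not identically zero.

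Suppose that $Y\neq C$. Then $C$ is reducible, so it is a base change of $X$. The section $\bar s_{|Y}$ has finitely many zeros, among which are the $\delta_Y$ points of $Y\cap Y^c$. Thus $\deg_YM-\deg_YL\geq\delta_Y$, contradicting \eqref{gap}.

So $\bar s$ has finitely many zeros on $C$, and it has none because $\deg_CL=\deg_CM$. As $\X_A$ is proper over $A$, the map $s$ vanishes nowhere. It is therefore an isomorphism.

\medskip
\noindent\underline{STEP III: $N$ has the mapping property.}

Let $Z$ be smooth over $B$ and let $u_K:Z_K\to N_K$ be a $K$-morphism. Since $Z$ is reduced, $Z_K$ is dense in $Z$ and $N$ is separated, there is at most one extension of $u_K$ over any open subset of $Z$. It is therefore enough to extend $u_K$ near each point of $Z_k$, and we may assume that $Z$ is affine and $Z_k$ is non-empty and connected.

The morphism $u_K$ is given by a line bundle on $\X_{Z_K}$. As $\X_Z$ is regular, this extends to a line bundle $L$ on $\X_Z$: take the closure of a divisor representing it. Degrees are locally constant in flat families. So $L$ has degree $|\un q|$ on every fiber, and it has the same multidegree $\un d$ on all the fibers over $Z_k$.

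Choose $\un n$ for this $\un d$ by Proposition \ref{twist}, and tensor $L$ with the pull-back of $\cO_\X(\sum_v\un n_vC_v)$. This does not change $L$ over $Z_K$, and by \eqref{twister} it makes every fiber over $Z_k$ quasistable. The resulting line bundle defines a morphism $Z\to N$ extending $u_K$.
\end{proof}

\begin{remark}\label{credit2}
Each step adapts a familiar argument. That regularity of the total space forces local freeness is used by Kass \cite[Sec.~3]{Kas}, following Altman and Kleiman. Step II is the case of line bundles of the usual proof that stable limits are unique; compare \cite{Lan} and \cite{Est}. Obtaining the mapping property by extending line bundles is an idea of Raynaud \cite{Ray}; see also \cite[Sec.~9.5]{BLR} and \cite{Pep}. In those works the ambiguity of the extension is removed by passing to a quotient of the Picard functor. Proposition \ref{twist} selects one extension instead, so no quotient has to be constructed or compared with $N$.
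\end{remark}

\begin{thebibliography}{BHN}

\bibitem[AP]{AP} A. Abreu, M. Pacini, \emph{The universal tropical Jacobian and the skeleton of the Esteves' universal Jacobian}, arXiv:1806.05527.

\bibitem[AE]{AE} O. Amini, E. Esteves, \emph{Voronoi tilings, toric arrangements and degenerations of line bundles I}, arXiv:2012.15620.

\bibitem[BHN]{BHN} R. Bacher, P. de la Harpe, T. Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France 125 (1997), 167--198.

\bibitem[BS]{BS} M. Baker, F. Shokrieh, \emph{Chip-firing games, potential theory on graphs, and spanning trees}, J. Combin. Theory Ser. A 120 (2013), 164--182.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bus]{Bus} S. Busonero, PhD thesis, unpublished; cited after \cite{MV} and \cite{Kas}.

\bibitem[Cap]{Cap} L. Caporaso, \emph{Compactified Jacobians of N\'eron type}, Rend. Lincei Mat. Appl. 23 (2012), 213--227.

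\bibitem[CPS]{CPS} K. Christ, S. Payne, J. Shen, \emph{Compactified Jacobians as Mumford models}, arXiv:1912.03653.

\bibitem[Est]{Est} E. Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001), 3045--3095.

\bibitem[Kas]{Kas} J. L. Kass, \emph{Two ways to degenerate the Jacobian are the same}, Algebra Number Theory 7 (2013), 379--404.

\bibitem[Lan]{Lan} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MV]{MV} M. Melo, F. Viviani, \emph{Fine compactified Jacobians}, Math. Nachr. 285 (2012), 997--1031; arXiv:1009.3205. We follow the numbering of the preprint, whose Thm.~3.1 is Thm.~4.1 in the journal.

\bibitem[OS]{OS} T. Oda, C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

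\bibitem[PT]{PT} N. Pagani, O. Tommasi, \emph{Stability conditions for line bundles on nodal curves}, Forum Math. Sigma (2024), doi:10.1017/fms.2024.101.

\bibitem[Pep]{Pep} C. P\'epin, \emph{Mod\`eles semi-factoriels et mod\`eles de N\'eron}, arXiv:1103.0565.

\bibitem[Ray]{Ray} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.

\bibitem[Viv]{Viv} F. Viviani, \emph{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

\end{thebibliography}

\end{document}
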